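\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Congruences modulo arbitrary integers]{Congruences modulo arbitrary integers for generalized Frobenius partitions and weakly holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews' function $c\phi_k(n)$ counts the generalized Frobenius partitions of $n$ in $k$ colors. Gu, Wang and Xia conjectured, and Chen and Yin proved, that $c\phi_6(n)$ has congruences modulo every power of $3$. We determine all pairs $(k,M)$ for which $c\phi_k(n)$ vanishes modulo $M$ on some arithmetic progression. In particular, there are congruences modulo every integer exactly when $k\in\{6,12,18,36,60\}$ or $24\mid k$. More generally, for every weakly holomorphic modular form of integral or half-integral weight with integer coefficients, we give a necessary and sufficient condition for a prescribed progression to contain a congruence modulo $M$. The condition is a finite computation with principal parts, and it places no restriction on the level, the modulus or the progression.
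\end{abstract}

\maketitle

\section{Introduction}

Write $p(n)$ for the number of ways to express $n$ as an unordered sum of positive integers. The arithmetic study of this function began with Ramanujan's congruences
\begin{align*}
p(5n+4)&\equiv0\pmod5,\\
p(7n+5)&\equiv0\pmod7,\\
p(11n+6)&\equiv0\pmod{11}.
\end{align*}
By a \emph{congruence modulo $M$} for a sequence of integers we mean a progression $B+A\Z$, $A\ge1$, on which all terms of the sequence are divisible by $M$. Allowing finitely many exceptions does not affect existence, since they can be avoided by passing to a subprogression. For $p(n)$ the possible moduli are known. Ono \cite{Ono} and Ahlgren \cite{Ahlgren} constructed congruences modulo every $M$ prime to $6$. Radu \cite{Radu1}, completing the proof of Subbarao's conjecture, showed that there are none modulo $2$ or $3$.

In 1984, Andrews \cite{Andrews} placed $p(n)$ in an infinite family. A $k$-colored generalized Frobenius partition of $n$ is an ordered pair of subsets of $\{0,1,2,\dots\}\times\{1,\dots,k\}$, of a common size $r\geq 0$, whose $2r$ first coordinates add up to $n-r$. Their number $c\phi_k(n)$ satisfies $c\phi_1(n)=p(n)$ and
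\begin{equation}\label{gen}
\sum_{n=0}^\infty c\phi_k(n)q^n=\frac1{(q;q)_\infty^k}\sum_{\substack{m_1,\dots,m_k\in\Z\\ m_1+\dots+m_k=0}}q^{(m_1^2+\dots+m_k^2)/2}.
\end{equation}

Congruences modulo all powers of a prime have been found for several small $k$. Examples are the powers of $5$ for $k=2$ \cite{PR}, of $3$ for $k=3,9$ \cite{LWang}, and of $7$ for $k=4$ \cite{WW}. Gu, Wang and Xia \cite{GWX} conjectured such a family for $k=6$ and the prime $3$. Tang \cite{Tang} made their conjecture explicit, and Chen and Yin \cite{CY} proved it: for $\alpha\ge1$,
\begin{equation}\label{CY}
c\phi_6(n)\equiv0\pmod{3^{\lfloor\alpha/2\rfloor+2}}\qquad\text{if }4n\equiv1\pmod{3^\alpha}.
\end{equation}

For general $k$, explicit congruences appear in \cite{CWY,CGT,GS}. For prime $k$ and primes $\ell\nmid 6k$, R.~Chen \cite{RChen} recently determined when $\ell\mid 24n-k$ forces $\ell\mid c\phi_k(n)$. Jameson and Wieczorek \cite{JW} deduced from a theorem of Treneer \cite{Treneer} that $c\phi_k(n)$ has congruences modulo every $M$ prime to $6k$, and they raised the question of the primes dividing $6k$. Our first theorem answers it for all $k$ and $M$. Let $v_p$ denote the $p$-adic valuation.

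\begin{theorem}\label{thm-frob}
Let $k,M\ge1$, and put
\[
m_k=\begin{cases}
0&\text{if $k$ is odd},\\
2&\text{if $k\equiv2\pmod4$ and $k\ge26$},\\
8&\text{if $k\equiv4\pmod8$ and $k\ge76$},\\
\infty&\text{otherwise}.
\end{cases}
\]
Then $c\phi_k(n)$ has a congruence modulo $M$ if and only if $v_2(M)\le m_k$ and either $3\nmid M$ or $3\mid k$. In particular, it has a congruence modulo every integer if and only if $k\in\{6,12,18,36,60\}$ or $24\mid k$.
\end{theorem}

Thus $c\phi_{22}$ and $c\phi_{68}$ have congruences modulo all powers of $2$, whereas $c\phi_{26}$ has none modulo $8$ and $c\phi_{76}$ has none modulo $512$.

The same question arises for every modular generating function. Treneer's theorem produces congruences modulo powers of odd primes that do not divide the level. In the other direction, Radu's obstructions \cite{Radu1,Radu2} were extended to various classes of forms by Ahlgren and Kim \cite{AK}, Andersen \cite{Andersen}, L\"obrich \cite{Lobrich}, and Garthwaite and Jameson \cite{GJ}. These extensions carry additional hypotheses. For instance, \cite{AK} requires a coprimality condition between the progression and the level, and so excludes congruences modulo $3$ for $c\phi_2(An+B)$ only when $A$ is odd. Our main result is a criterion that is both necessary and sufficient and has no such hypotheses.

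Let
\[
f(\tau)=\sum_{n\gg-\infty}s(n)q^{n/N},\qquad s(n)\in\Z,
\]
be a weakly holomorphic modular form of weight $\kappa\in\frac12\Z$ on $\Gamma(N)$, where we may assume that $24\mid N$ (see Definition \ref{def-form}). Every eta quotient is of this kind. Call $n<0$ a \emph{polar index} of $f$ if $q^{n/N}$ occurs in the expansion of $f$ at some cusp. Let $R\geq1$ be the least common multiple of the finitely many polar indices, with $R=1$ if there are none. The series
\[
f_{A,B}(\tau):=\sum_{n\equiv B\ (\mathrm{mod}\ A)}s(n)q^{n/N}
\]
is again a modular form. We call a form \emph{regular modulo $M$} if, for each prime power $\ell^j\,\|\,M$, its principal part is divisible by $\ell^j$ at every cusp whose denominator is divisible by a sufficiently high power of $\ell$ (see Definition \ref{def-reg}).

\begin{theorem}\label{thm-main}
Let $f$ be as above, let $M\ge1$, and put $A_0=N^2R^2\prod_{\ell\mid M}\ell$, where $\ell$ runs over primes. For every $B\in\Z$ the following are equivalent.
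\begin{enumerate}
\item[(i)] The progression $B+A_0\Z$ contains a congruence modulo $M$ for $s(n)$.
\item[(ii)] Every subprogression of $B+A_0\Z$ contains a congruence modulo $M$ for $s(n)$.
\item[(iii)] The form $f_{A_0,B}$ is regular modulo $M$.
\end{enumerate}
\end{theorem}

It follows that an arbitrary progression contains a congruence modulo $M$ exactly when it meets a class $B+A_0\Z$ satisfying (iii). Condition (iii) involves finitely many numbers, which are computed from the principal parts of $f$ by \eqref{affine} and \eqref{sieve} below. Hence the existence of congruences is decidable, and it depends only on the weight and the principal parts. Moreover, $A_0$ does not depend on the exponents in $M$. One computation therefore gives the highest power of $\ell$ for which a congruence exists, or shows that all powers occur.

For at most ten colors the criterion has a closed form.

\begin{theorem}\label{thm-prog}
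Let $k\le10$. A progression contains a congruence modulo $M$ for $c\phi_k(n)$ if and only if, for each prime $\ell\mid M$, it contains an integer $n$ such that $1-24n/k$ is not the square of an $\ell$-adic unit. This condition is necessary for every $k$.
\end{theorem}

The case $k=1$ is essentially contained in \cite{AO,Radu1,Radu2}. The absence of congruences modulo $2$ for odd $k$ also follows from \cite{AK}, because the sum on the right of \eqref{gen} is $1$ modulo $2$. The progressions that we construct involve auxiliary primes. We do not address the finer question of when the common difference can be taken to be a power of $\ell$, as it is in \eqref{CY}.

Several ingredients of the proof are borrowed. The removal of poles by sieving at $\ell$ and multiplying by an eta quotient comes from Ahlgren and Ono \cite{AO} and Treneer \cite{Treneer}. The periodicity of Hecke recurrences was used for $p(n)$ by Yang \cite{Yang}. The use of square classes, of a single dominant term at a cusp, and of the theorem of Deligne and Rapoport is due to Radu \cite{Radu1,Radu2}; see also Raum \cite{Raum}. The new step is Proposition \ref{prop-descent}. A congruence on a thin progression need not extend to a thicker one, but regularity does extend, even at primes dividing the level.

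Section \ref{sec-pre} fixes notation. In Section \ref{sec-sieve} we study the forms $f_{A,B}$ at the cusps. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorems \ref{thm-frob} and \ref{thm-prog} in Section \ref{sec-frob}. The Appendix establishes two explicit congruences needed for Theorem \ref{thm-frob}.

\section{Preliminaries}\label{sec-pre}

Let $\mathbb H$ be the upper half plane, $\ee(x)=e^{2\pi ix}$, and $q^\nu=\ee(\nu\tau)$. Powers are taken on the principal branch. We write $\eta$ for Dedekind's function, $\Delta=\eta^{24}$, and $\den(r)$ for the positive denominator of $r\in\Q$. The entries of $\gamma\in\SL$ are always written $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Unless stated otherwise, $\ell^j$ is a fixed prime power and $v$ is a fixed extension of $v_\ell$ to $\overline\Q\subset\mathbb C$.

\begin{definition}\label{def-form}
Let $\kappa\in\frac12\Z$ and $24\mid N$. A \emph{form} of weight $\kappa$ and level $N$ is a holomorphic function $f$ on $\mathbb H$, meromorphic at the cusps, such that
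\[
f(\gamma\tau)=\Big(\frac cd\Big)^{2\kappa}(c\tau+d)^\kappa f(\tau)\qquad(\gamma\in\Gamma(N)).
\]
Here $(\frac cd)$ is the quadratic symbol of \cite{Shimura}. For $\gamma\in\SL$ we write
\[
(f|\gamma)(\tau):=(c\tau+d)^{-\kappa}f(\gamma\tau)=\sum_{n\gg-\infty}s_\gamma(n)q^{n/N},
\]
and call this the expansion of $f$ at the cusp $a/c$. The form is \emph{integral} if its expansion at $\infty$ has coefficients in $\Z$.
\end{definition}

Up to sign, $f|\gamma$ depends only on $\gamma$ modulo $N$. The function $\eta$ is a form of weight $\frac12$ and level $24$. It is standard that $f(\alpha\tau+\beta)$ is a form of some level when $\alpha,\beta\in\Q$ and $\alpha>0$, and that $f(\tau+u)$ has level $NA^2$ when $u\in\frac1A\Z$.

We need the following version of the $q$-expansion principle.

\begin{theorem}[Deligne and Rapoport]\label{thm-DR}
Let $f=\sum s(n)q^{n/N}$ be an integral form of level $N$. For every $\gamma\in\SL$, the numbers $s_\gamma(n)$ lie in a fixed cyclotomic field and have bounded denominators. If $v(c)\ge v(N)$, then
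\[
\min_nv(s_\gamma(n))=\min_nv(s(n)).
\]
\end{theorem}

For holomorphic forms of integral weight, see \cite[VII, \S3, in particular Corollaire 3.12]{DR}. The general case follows on multiplying by a suitable power of $\eta$, since $\eta|\gamma$ is a root of unity times $\eta$.

\begin{definition}\label{def-reg}
For a form $f$ of level $N$, we call $\gamma$, and the cusp $a/c$, \emph{deep} if $v(c)\ge v(N)$. We say that $f$ is \emph{regular modulo $\ell^j$} if $v(s_\gamma(n))\ge j$ for all $n<0$ and all deep $\gamma$. It is \emph{regular modulo $M$} if this holds for each $\ell^j\,\|\,M$.
\end{definition}

When no modulus is named, ``regular'' means regular modulo $\ell^j$. By Theorem \ref{thm-DR}, an integral form that vanishes modulo $\ell^j$ is regular.

The reduction map from $\SL$ is surjective for every modulus. Hence each deep $\gamma$ is congruent modulo $N$ to a matrix with $c>0$ and with $v(c)$ as large as we please. We can also require $p\nmid c$ for a given prime $p\nmid\ell N$. In particular, regularity can be tested at the cusps with $v(c)$ large, and it does not depend on the choice of level.

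It is convenient to normalize expansions so that they behave well under translation. Let $r=a/c$ with $c>0$. The equation $\gamma\tau=r+z$ gives $\tau=-d/c-1/(c^2z)$. Therefore
\begin{equation}\label{local}
f(r+z)=(-1/z)^\kappa\sum_{\mu\in\Q}C_f(r,\mu)\,\ee(-\mu/z)\qquad(z\in\mathbb H),
\end{equation}
where $C_f(r,\mu)=c^{-\kappa}\ee(-cd\mu)s_\gamma(Nc^2\mu)$, read as $0$ if $Nc^2\mu\notin\Z$. In words, \emph{up to a root of unity, $c^\kappa C_f(r,\mu)$ is the coefficient of $q^{c^2\mu}$ at the cusp $r$.} The uniqueness of the expansion \eqref{local} gives
\begin{equation}\label{affine}
C_{f(\alpha\tau+\beta)}(r,\mu)=\alpha^{-\kappa}C_f(\alpha r+\beta,\alpha\mu).
\end{equation}
Finally, for any series $f$ in $q^{1/N}$ we have
\begin{equation}\label{sieve}
f_{A,B}(\tau)=\frac1A\sum_{\lambda=0}^{A-1}\ee\Big(-\frac{\lambda B}A\Big)f\Big(\tau+\frac{\lambda N}A\Big).
\end{equation}
If $f$ has level $N$, then $f_{A,B}$ therefore has level $NA^2$.

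\section{Sieved forms at the cusps}\label{sec-sieve}

\begin{lemma}\label{lem-deep}
Let $f$ have level $N$. If $c>0$ and $A^2\mid c$, then
\[
f_{A,B}|\gamma=\sum_{d^2n\equiv B\ (\mathrm{mod}\ A)}s_\gamma(n)q^{n/N}.
\]
\end{lemma}

\begin{proof}
Put $u=\lambda N/A$, $u'=d^2u$ and $w=cu'$. A direct calculation gives
\[
\delta:=\begin{pmatrix}1&u\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-u'\\0&1\end{pmatrix}\gamma^{-1}
=\begin{pmatrix}1+aw+cuw&u(1-a^2d^2)-auw\\cw&1-aw\end{pmatrix}.
\]
The numbers $cu$, $w$ and $uw$ lie in $N\Z$, and $c$ divides $1-a^2d^2$. Thus $\delta\in\Gamma(N)$. Moreover, $w$ is divisible by $8$ and by every prime factor of $c$, so $\big(\frac{cw}{1-aw}\big)=1$.

Apply the transformation law for $\delta$ at the point $\gamma(\tau+u')$, which $\delta$ sends to $\gamma\tau+u$. We obtain
\[
f(\gamma\tau+u)=\Big(\frac{c\tau+d}{c(\tau+u')+d}\Big)^{\kappa}f(\gamma(\tau+u'))=(c\tau+d)^\kappa(f|\gamma)(\tau+u').
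\]
No sign arises in the last step, because the numerator and the denominator both lie in $\mathbb H$. Substitution into \eqref{sieve} proves the lemma.
\end{proof}

\begin{lemma}\label{lem-closed}
If $f$ is regular, then so are $f(\alpha\tau+\beta)$, for $\alpha,\beta\in\Q$ with $\alpha>0$, and all the forms $f_{A,B}$.
\end{lemma}

\begin{proof}
If $v(\den(r))$ is large, then $v(\den(\alpha r+\beta))=v(\den(r))-v(\alpha)$. The first assertion therefore follows from \eqref{affine}. Now write $A=A'\ell^e$ with $\ell\nmid A'$. The form $f_{\ell^e,B}$ is regular by Lemma \ref{lem-deep}. Applying \eqref{sieve} to it with modulus $A'$, and using the first assertion, we see that $f_{A,B}$ is regular.
\end{proof}

Suppose that a form $g$ is not regular. Let $\nu(g)<0$ be the least $\nu$ for which the coefficient of $q^\nu$ at some deep cusp has valuation less than $j$. We call a deep cusp \emph{dominant} if the coefficient of $q^{\nu(g)}$ there has valuation less than $j$.

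\begin{lemma}\label{lem-dom}
Suppose that $g$ is not regular. Let $u_1,\dots,u_t\in\Q\setminus\Z$, and let $\zeta_1,\dots,\zeta_t$ be roots of unity. Assume that $g$ has dominant cusps $a/c$ with $v(c)$ arbitrarily large and with $c>0$ prime to every $\den(u_i)$. Then
\[
h(\tau)=g(\tau)+\sum_{i=1}^t\zeta_i\,g(\tau+u_i)
\]
is not regular.
\end{lemma}

\begin{proof}
Take such a cusp $r=a/c$ with $v(c)$ large, and put $\mu=\nu(g)/c^2$ and $c_i=\den(u_i)>1$. Then $\den(r+u_i)=cc_i$ and $\ell\nmid c_i$. Up to a factor of valuation $0$, the number $c^\kappa C_g(r+u_i,\mu)$ is thus the coefficient of $q^{c_i^2\nu(g)}$ at a deep cusp. Since $c_i^2\nu(g)<\nu(g)$, its valuation is at least $j$. On the other hand, $v(c^\kappa C_g(r,\mu))<j$. By \eqref{affine}, it follows that $v(c^\kappa C_h(r,\mu))<j$.
\end{proof}

The next proposition shows that sieving beyond an explicit depth cannot remove the poles.

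\begin{proposition}\label{prop-descent}
Let $g$ be an integral form of level $N$, let $p$ be a prime, and put $\sigma=v_p(N)$. Choose $m\ge1$ such that $p^m$ divides no polar index of $g$. Set
\[
e_0=\begin{cases}0&\text{if }p\nmid\ell N,\\2m+\sigma-1&\text{if }p\mid\ell N.\end{cases}
\]
If $g_{p^e,B}$ is regular for some $e\ge e_0$, then $g_{p^{e_0},B}$ is regular.
\end{proposition}

\begin{proof}
\emph{Case 1: $p\nmid\ell N$.} Suppose that $g$ is not regular. By the remarks after Definition \ref{def-reg}, it has dominant cusps with $p\nmid c$ and $v(c)$ arbitrarily large. For $0<\lambda<p^e$, the number $\lambda N/p^e$ is not an integer, and its denominator is a power of $p$. By \eqref{sieve} and Lemma \ref{lem-dom}, the form $p^eg_{p^e,B}$ is not regular. This is a contradiction.

\emph{Case 2: $p\mid\ell N$ and $p^m\nmid B$.} Let $a\equiv1\pmod{\operatorname{lcm}(N,\ell)}$, let $c$ be a large power of $N\ell$, and choose $d$ with $ad\equiv1\pmod{Nc}$. These are entries of a matrix $\gamma\in\Gamma(N)$, and Lemma \ref{lem-deep} gives
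\[
g_{p^e,B}|\gamma=\pm g_{p^e,a^2B}.
\]
The deep matrices for the level $Np^{2e}$ form a group that contains $\gamma$. Hence $g_{p^e,a^2B}$ is regular.

As $a$ varies, $a^2$ covers all classes modulo $p^e$ that are $1$ modulo $p^{\sigma+1}$. For $p=2$ this uses $\sigma\ge3$. Since $v_p(B)\le m-1$ and $m+\sigma\le e_0$, the numbers $a^2B$ cover all classes modulo $p^e$ inside $B+p^{e_0}\Z$. Thus $g_{p^{e_0},B}$ is a sum of regular forms.

\emph{Case 3: $p\mid\ell N$ and $p^m\mid B$.} Put $h=g_{p^m,0}$. By Lemma \ref{lem-deep} and the choice of $m$,
\begin{equation}\label{nopole}
C_h(r,\mu)=0\qquad\text{if $\mu<0$ and $p^{2m}\mid\den(r)$}.
\end{equation}
We continue to regard $h$ as a series in $q^{1/N}$, so that $h_{p^i,B}=g_{p^i,B}$ for all $i\ge e_0$. If $p=\ell$, then $h$ is regular by \eqref{nopole}, and Lemma \ref{lem-closed} finishes the proof.

Let $p\ne\ell$ and $\mu<0$. For $i\ge e_0$, equations \eqref{affine} and \eqref{sieve} give
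\begin{equation}\label{sum}
C_{g_{p^i,B}}(r,\mu)=p^{-i}\sum_{\lambda=0}^{p^i-1}\ee\Big(-\frac{\lambda B}{p^i}\Big)C_h\Big(r+\frac{\lambda N}{p^i},\mu\Big).
\end{equation}
The rationals whose denominators are not divisible by $p^{2m}$ form an additive group $\mathcal R$. By \eqref{nopole}, the function $C_h(\,\cdot\,,\mu)$ is supported on $\mathcal R$. Also, $\lambda N/p^i\in\mathcal R$ if and only if $p^{i-e_0}\mid\lambda$. Comparing \eqref{sum} for $i=e_0$ and $i=e$, we find that
\[
C_{g_{p^{e_0},B}}(r,\mu)=\begin{cases}p^{e-e_0}\,C_{g_{p^e,B}}(r,\mu)&\text{if }r\in\mathcal R,\\0&\text{if }r\notin\mathcal R.\end{cases}
\]
Therefore $g_{p^{e_0},B}$ is regular.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We first show that regularity produces congruences. The prime $\ell$ may equal $2$, and it may divide the level.

\begin{proposition}\label{prop-exist}
Let $g$ be an integral form that is regular modulo $M$. Then every progression contains a congruence modulo $M$ for the coefficients of $g$.
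\end{proposition}

\begin{proof}
We may treat the prime factors of $M$ one after another, so let $M=\ell^j$. Let $N$ be the level of $g$. By Lemma \ref{lem-closed} we may replace $g$ by $g(N\tau)$. This form has integer exponents and is modular on $\Gamma_1(L)$, where $L=N^2\ell$. Put $\sigma=v(L)$.

\emph{Step 1: the cusps that are not deep.} The form
\[
Z(\tau)=\Delta(\tau)^{\ell^\sigma}/\Delta(\ell^\sigma\tau)\in1+\ell q\Z[[q]]
\]
is modular on $\Gamma_0(\ell^\sigma)$. Its leading exponent at $a/c$ is $\ell^\sigma-\gcd(c,\ell^\sigma)^2/\ell^\sigma$, which is positive when $v(c)<\sigma$. For large $t$, the product $gZ^{\ell^t}$ is therefore holomorphic at all cusps with $v(c)<\sigma$, is congruent to $g$ modulo $\ell^j$, and has weight $\kappa'\ge2$. It is still regular, because $Z|\gamma=Z$ for deep $\gamma$.

Let $V$ be the additive group of all regular integral forms of weight $\kappa'$ on $\Gamma_1(L)$ that are holomorphic at the cusps with $v(c)<\sigma$. Let $\overline V$ be its image in $(\Z/\ell^j\Z)((q))$. We have shown that the reduction of $g$ lies in $\overline V$.

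\emph{Step 2: $\overline V$ is finite.} We adapt Sturm's norm argument \cite{Sturm}. For a nonzero series over a number field with bounded denominators, let $\ord$ be the least exponent at which the valuation of the coefficients is minimal. By Gauss's lemma, $\ord$ is additive on products.

Let $G\in V$ be nonzero modulo $\ell^j$. Write $G=\ell^iG_1$, where $i<j$ and $G_1$ is integral and nonzero modulo $\ell$. If $\gamma$ is not deep, then $\ord(G_1|\gamma)\ge0$ by holomorphy. If $\gamma$ is deep, then the minimal valuation of the coefficients of $G_1|\gamma$ is $0$ by Theorem \ref{thm-DR}, while the polar coefficients have valuation at least $j-i>0$. So $\ord(G_1|\gamma)\ge0$ in this case too.

Let $I$ be the index of $\Gamma_1(L)$ in $\SL$. The function
\[
\Delta^{-2\kappa'I}\prod_{\gamma\in\Gamma_1(L)\backslash\SL}(G_1|\gamma)^{24}
\]
is a nonzero polynomial in the modular invariant $q^{-1}+744+\cdots$, so its $\ord$ is at most $0$. Hence $0\le\ord(G_1)\le\kappa'I/12$. An element of $\overline V$ is thus determined by its coefficients with exponents in $[0,\kappa'I/12]$.

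\emph{Step 3: a Hecke recurrence.} Choose a prime $Q\equiv1\pmod{L\ell^j}$ that does not divide the common difference of the given progression. If $\kappa'\in\Z$, put $P=Q$ and $\chi(n)=0$. Otherwise put $P=Q^2$ and $\chi(n)=Q^{\kappa'-3/2}(\frac nQ)$. Write $s_G(n)$ for the coefficient of $q^n$ in $G$. Since $Q\equiv1\pmod L$, the Hecke operator $T$ of index $P$ acts on forms on $\Gamma_1(L)$ by
\[
s_{TG}(n)=s_G(Pn)+\chi(n)s_G(n)+P^{\kappa'-1}s_G(n/P).
\]
See \cite[Theorem 1.7]{Shimura} for half-integral weight.

This operator preserves regularity by Lemma \ref{lem-closed}. It preserves holomorphy at the other cusps by \eqref{affine} and \eqref{sieve}, because the maps $r\mapsto Q^ir+\beta$ with $\beta\in\Z[1/Q]$ do not change $v(\den(r))$. Thus $T$ acts on $V$ and on $\overline V$.

Define $S_{-1}=0$, $S_0=1$ and $S_{i+1}=S_iT-S_{i-1}$. Let $n$ satisfy $v_Q(n)=0$ if $\kappa'\in\Z$, and $v_Q(n)=1$ otherwise. Then $\chi(nP^i)=0$ for $i\ge0$, and $s_G(n/P)=0$. Also $P^{\kappa'-1}\equiv1\pmod{\ell^j}$. Induction on $i$ therefore gives
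\[
s_{S_iG}(n)\equiv s_G(nP^i)\pmod{\ell^j}\qquad(G\in V,\ i\ge-1).
\]
The recurrence for $S_i$ can be run backwards, and $\overline V$ is finite. Hence the sequence $(S_i)_{i\ge-1}$ is purely periodic on $\overline V$, and $S_i=0$ on $\overline V$ for some $i\ge0$.

Consequently there is an integer $t'\geq0$ such that $s_g(n)\equiv0\pmod{\ell^j}$ whenever $v_Q(n)=t'$. The intersection of the given progression with $Q^{t'}+Q^{t'+1}\Z$ is the required congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-exist} shows that (iii) implies (ii), and clearly (ii) implies (i).

Assume (i), and let $\ell^j\,\|\,M$. After changing $B$ within its class modulo $A_0$, we have $f_{A,B}\equiv0\pmod{\ell^j}$ for some multiple $A$ of $A_0$. Thus $f_{A,B}$ is regular. We reduce $A$ to $A_0$ one prime at a time, preserving regularity.

Write $A=A'p^e$ with $p\nmid A'$ and $e>v_p(A_0)$. Put $g=f_{A',B}$, a form of level $NA'^2$. The translations $\lambda N/A'$ in \eqref{sieve} do not change the power of $p$ in the denominator of a cusp. By \eqref{affine}, each polar index of $g$ therefore has the same $p$-adic valuation as some polar index of $f$. Passing from level $N$ to level $NA'^2$ multiplies all indices by $A'^2$, which only relabels the classes modulo powers of $p$.

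Proposition \ref{prop-descent} now applies to $g$ with $m=v_p(R)+1$ and $\sigma=v_p(N)$. It shows that $f_{A'p^{e_0},B}$ is regular. Either $e_0=0$, or $p\mid\ell N$ and
\[
e_0=2v_p(R)+v_p(N)+1\le v_p(A_0).
\]
By Lemma \ref{lem-closed}, we may replace $A$ by $A'p^{v_p(A_0)}$. After finitely many such steps we reach $A=A_0$. This proves (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm-frob} and \ref{thm-prog}}\label{sec-frob}

Let $\Lambda=\{x\in\Z^k:x_1+\dots+x_k=0\}$ and $\cQ(x)=(x,x)/2$. The group $D=\Lambda^*/\Lambda$ is cyclic of order $k$. For $0\le t<k$, its class $t$ consists of the orthogonal projections of the integer vectors with coordinate sum $t$. The values of $\cQ$ on this class lie in $\frac{t(k-t)}{2k}+\Z_{\ge0}$. Hence
\begin{equation}\label{Ht}
H_t:=\eta^{-k}\sum_{x\text{ in class }t}q^{\cQ(x)}\ \in\ q^{\frac{t(k-t)}{2k}-\frac k{24}}\,\Z[[q]].
\end{equation}
By \eqref{gen} and the modularity of theta series \cite[\S2]{Shimura},
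\[
F:=H_0=\sum_{n\ge0}c\phi_k(n)q^{n-k/24}
\]
is an integral form of weight $-\frac12$ and level $N=24k$. Transformation formulas for these functions were studied by Chen and Zhu \cite{CZ}. We derive directly the facts that we need.

\begin{lemma}\label{lem-theta}
For $c>0$ there are constants $\rho_t(\gamma)$ such that
\[
F|\gamma=\sum_{t=0}^{k-1}\rho_t(\gamma)H_t.
\]
If $v(c)$ is large, then $\rho_t(\gamma)=0$ unless $\ell^{v(k)}\mid t$. If $c$ is a large power of $\ell$, then $v(\rho_0(\gamma))=0$.
\end{lemma}

\begin{proof}
Write $\gamma\tau=a/c-1/(c(c\tau+d))$, and apply Poisson summation on each coset of $c\Lambda$ in $\Lambda$. This gives the stated expansion, with
\[
\rho_t(\gamma)=\frac{\zeta}{c^{(k-1)/2}\sqrt k}\sum_{x\in\Lambda/c\Lambda}\ee\Big(\frac{a\cQ(x)+(x,y)+d\cQ(y)}c\Big).
\]
Here $\zeta$ is a root of unity and $y$ is any vector in the class $t$.

Multiply by the complex conjugate and substitute $x=x'+x''$, where $x'$ is the second summation variable. The sum over $x'$ vanishes unless $x''=c\delta$ with $\delta\in\Lambda^*$. Thus
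\[
|\rho_t(\gamma)|^2=\frac1k\sum_{\delta\in D,\ c\delta=0}\ee\big(ac\cQ(\delta)+(\delta,y)\big).
\]
The summand is a character of the group of summation. When $v(c)$ is large, this group contains the Sylow $\ell$-subgroup $D_\ell$, and $c\cQ(\delta)\in\Z$ on $D_\ell$. The sum then vanishes unless $y$ pairs integrally with $D_\ell$, that is, unless $\ell^{v(k)}\mid t$.

If $c$ is a large power of $\ell$, the same formula gives $\rho_0\overline{\rho_0}=\ell^{v(k)}/k$, which has valuation $0$. By \eqref{Ht}, $\rho_0$ is the coefficient of $q^{-k/24}$ in $F|\gamma$. Theorem \ref{thm-DR}, applied to the valuations $v$ and $x\mapsto v(\overline x)$, gives $v(\rho_0)\ge0$ and $v(\overline{\rho_0})\ge0$. Hence $v(\rho_0)=0$.
\end{proof}

For $e\ge0$ put
\[
F^{B,e}:=\sum_{n\equiv B\ (\mathrm{mod}\ \ell^e)}c\phi_k(n)q^{n-k/24}.
\]
Apply Lemma \ref{lem-deep} with $A=\ell^{e+v(N)}$. For $v(c)$ large, it shows that $F^{B,e}|\gamma$ consists of those terms $q^\nu$ of $F|\gamma$ for which
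\begin{equation}\label{class}
d^2\nu\equiv B-\frac k{24}\pmod{\ell^e\Z_\ell}.
\end{equation}

\begin{lemma}\label{lem-two}
Let $\ell=2$ and $w=v_2(k)\le2$. Let $e\ge w$, and let $\beta$ be the least nonnegative residue of $B$ modulo $2^w$. For $v(c)$ large, every exponent in $F^{B,e}|\gamma$ is at least $\beta-k/24$, and only $H_0$ can contribute the exponent $\beta-k/24$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-theta}, an exponent contributed by $H_t$ has the form
\[
\nu=\frac{t(k-t)}{2k}+i-\frac k{24},\qquad i\in\Z_{\ge0},\quad 2^w\mid t.
\]
Write $k=2^wk'$ and $t=2^wt'$. The first term equals $2^{w-1}t'(k'-t')/k'$, which lies in $2^w\Z_2$ because $k'$ is odd. It follows that $v_2(\nu)=w-3$. Since $d^2\equiv1\pmod8$, we have $d^2\nu\equiv\nu\pmod{2^w\Z_2}$. Now \eqref{class} gives $i\equiv\beta\pmod{2^w}$, so $i\ge\beta$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop-obstruct}
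Let $\beta$ be an integer with $0\le\beta<k/24$. Assume either that $\beta=0$, or that $\ell=2$, $8\nmid k$ and $\beta<2^{v_2(k)}$. Suppose that $B+A\Z$ is a congruence modulo $\ell^j$ for $c\phi_k(n)$, and that $(24B-k)/(24\beta-k)$ is the square of an $\ell$-adic unit. Then $\ell^j\mid c\phi_k(\beta)$.
\end{proposition}

When $\ell=2$ and $8\nmid k$, we have $v_2(24\beta-k)=v_2(k)$, and the squares of units are the elements of $1+8\Z_2$. The hypothesis on the quotient is then equivalent to
\begin{equation}\label{twoclass}
B\equiv\beta\pmod{2^{v_2(k)}}.
\end{equation}

\begin{proof}
Write $A=A'\ell^e$ with $\ell\nmid A'$. We may enlarge $A$ so that $e\ge2$. Put $g=F^{B,e}$ and $\nu_0=\beta-k/24<0$. At the deep cusps, $g$ has no exponent smaller than $\nu_0$, and only $H_0$ can contribute the exponent $\nu_0$. This follows from \eqref{Ht} if $\beta=0$, and from Lemma \ref{lem-two} otherwise.

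By hypothesis, there is an integer $d$ prime to $\ell$ for which $\nu_0$ satisfies \eqref{class}. Let $c$ be any large power of $\ell$, and complete $(c,d)$ to a matrix $\gamma$. The coefficient of $q^{\nu_0}$ in $g|\gamma$ is $\rho_0(\gamma)\,c\phi_k(\beta)$, and $v(\rho_0(\gamma))=0$.

Suppose that $\ell^j\nmid c\phi_k(\beta)$. Then $g$ is not regular, and these cusps are dominant. By Lemma \ref{lem-dom},
\[
\sum_{\lambda=0}^{A'-1}\ee\Big(-\frac{\lambda(B-k/24)}{A'}\Big)g\Big(\tau+\frac\lambda{A'}\Big)=A'\sum_{n\equiv B\ (\mathrm{mod}\ A)}c\phi_k(n)q^{n-k/24}
\]
is not regular. But this form vanishes modulo $\ell^j$, which is a contradiction.
\end{proof}

For the existence statements we use the following consequence of Section \ref{sec-main}.

\begin{lemma}\label{lem-CRT}
Let $\mathcal P$ be a progression. Suppose that for each $\ell^j\,\|\,M$ there are $B\in\mathcal P$ and $e\ge0$ such that $F^{B,e}$ is regular modulo $\ell^j$. Then $\mathcal P$ contains a congruence modulo $M$ for $c\phi_k(n)$.
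\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\mathcal P$ and the classes $B+\ell^e\Z$, one for each $\ell\mid M$, intersect in a progression. The part of $F$ indexed by this progression is regular modulo $M$ by Lemma \ref{lem-closed}. Now apply Proposition \ref{prop-exist}.
\end{proof}

The last ingredient is proved in the Appendix.

\begin{lemma}\label{lem-explicit}
For all $n\ge0$ we have
\begin{align}
c\phi_k(2n+1)&\equiv0\pmod4&&\text{if $k$ is even},\label{mod4}\\
c\phi_k(4n+3)&\equiv0\pmod{256}&&\text{if $k\equiv4\pmod8$}.\label{mod256}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-frob}]
\emph{Necessity.} Counting pairs of subsets according to their size gives
\begin{gather*}
c\phi_k(0)=1,\qquad c\phi_k(1)=k^2,\qquad c\phi_k(2)=2k^2+\binom k2^2,\\
c\phi_k(3)=3k^2+2k^2\binom k2+\binom k3^2.
\end{gather*}
If $3\nmid k$, then $1-24B/k\in1+3\Z_3$ is the square of a unit for every $B$. Proposition \ref{prop-obstruct} with $\beta=0$ excludes all congruences modulo $3$.

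Now let $m_k<\infty$, so that $w=v_2(k)\le2$ and $2^w-1<k/24$. By Proposition \ref{prop-obstruct} and \eqref{twoclass}, a congruence modulo $2^j$ forces $2^j\mid c\phi_k(\beta)$ for some $0\le\beta<2^w$. For $w=0$ this is impossible if $j\geq1$. For $w=1$ it gives $j\le2$. For $w=2$, write $k=4h$ with $h$ odd. Then
\[
c\phi_k(3)=\frac{64h^2}9\,(16h^4-24h^3+49h^2-12h+7),
\]
and the last factor is $4$ modulo $8$. The values $c\phi_k(0),\dots,c\phi_k(3)$ thus have $2$-adic valuations $0,4,2,8$. Hence $j\le8$.

\emph{Sufficiency.} Let $M$ satisfy the stated conditions, and let $\ell^j\,\|\,M$. We verify the hypothesis of Lemma \ref{lem-CRT} with $\mathcal P=\Z$.

Suppose first that $k/24\in\Z_\ell$. This covers $\ell\ge5$, the prime $\ell=3$ when $3\mid k$, and the prime $\ell=2$ when $8\mid k$. Take $e$ larger than $v(\nu)$ for each of the finitely many negative exponents $\nu$ of the $H_t$, and take $B\equiv k/24\pmod{\ell^e\Z_\ell}$. No negative exponent satisfies \eqref{class}, so $F^{B,e}$ is regular modulo every power of $\ell$.

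There remains the case $\ell=2$ and $w=v_2(k)\in\{1,2\}$. Take $e=w$ and $B=2^w-1$. If $m_k=\infty$, then $B>k/24$, and by Lemma \ref{lem-two} the form $F^{B,e}$ has no pole at any deep cusp. If $m_k<\infty$, then $F^{B,e}\equiv0\pmod{2^{m_k}}$ by Lemma \ref{lem-explicit}. In both cases $F^{B,e}$ is regular modulo $2^j$.

Finally, the multiples $k$ of $3$ with $m_k=\infty$ are $6$, $12$, $18$, $36$, $60$ and the multiples of $24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prog}]
Necessity, for every $k$, is Proposition \ref{prop-obstruct} with $\beta=0$.

Let $k\le10$. Then $k/24<1$, and for $0<t<k$ we have
\[
\frac{t(k-t)}{2k}\ge\frac{k-1}{2k}>\frac k{24}.
\]
So $-k/24$ is the only negative exponent of $F$ at any cusp. Let $\ell\mid M$, and choose $B$ in the progression such that $1-24B/k$ is not the square of an $\ell$-adic unit. The squares of units form a closed subset of $\Q_\ell$. Hence, for large $e$, condition \eqref{class} fails for $\nu=-k/24$ and every $d$ prime to $\ell$. The form $F^{B,e}$ is then regular modulo every power of $\ell$, and Lemma \ref{lem-CRT} applies.
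\end{proof}

\section*{Appendix. Two congruences modulo powers of $2$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{lem-explicit}. Congruence \eqref{mod4} is known \cite{CWY}, and the case $k=4$ of \eqref{mod256} is due to Baruah and Sarmah \cite{BS}. As in \cite{Andrews,CGT,GS}, we work with constant terms.

Put $E(q)=(q;q)_\infty$, $\varphi(q)=\sum_{m\in\Z}q^{m^2}$ and $\psi(q)=\sum_{m\ge0}q^{m(m+1)/2}$. We use the classical identities \cite[Chapter 16, Entries 22 and 25]{Berndt}
\begin{align*}
E(q)^2&=\varphi(-q)E(q^2),&\varphi(q)\varphi(-q)&=\varphi(-q^2)^2,\\
\psi(q)^2&=\varphi(q)\psi(q^2),&\varphi(q)^4-\varphi(-q)^4&=16q\psi(q^2)^4.
\end{align*}
Let $\vartheta(q,z)=\sum_{m\in\Z}z^mq^{m^2/2}$, and let $\CT$ denote the constant term in $z$. For integers $a,b\ge0$ put
\[
I_{a,b}(q)=E(q)^{-a-b}\CT\big[\vartheta(q,z)^a\vartheta(q,-z)^b\big]\in\Z[[q]].
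\]
By \eqref{gen}, $I_{k,0}$ is the generating function of $c\phi_k(n)$. In $\Z[z,z^{-1}][[q]]$ set
\[
u=\vartheta(q^2,z^2),\qquad w=\vartheta(q^2,-z^2),\qquad y=\frac uw,\qquad\xi=\frac{\varphi(q)}{\varphi(-q)}.
\]
Then $y\equiv1\pmod2$ and $\xi\equiv1\pmod4$. Also, $E(q^2)^{-a-b}\CT[u^aw^b]=I_{a,b}(q^2)$.

Splitting the double sums according to the parity of the exponent of $z$ gives
\[
\vartheta(q,z)^2+\vartheta(q,-z)^2=2\varphi(q)u,\qquad\vartheta(q,z)\vartheta(q,-z)=\varphi(-q)w.
\]
Thus $X=\vartheta(q,z)/\vartheta(q,-z)$ satisfies $(X+X^{-1})/2=\xi y$. It follows that $(X^m+X^{-m})/2=T_m(\xi y)$, where $T_m$ is the Chebyshev polynomial. Since $\CT$ is invariant under $z\mapsto-z$, we obtain
\begin{equation}\label{cheb}
I_{2a,2b}(q)=E(q^2)^{-a-b}\CT\big[w^{a+b}\,T_{|a-b|}(\xi y)\big].
\end{equation}

The right side of \eqref{cheb} is a polynomial in $\xi$ whose coefficients are series in $q^2$. The substitution $q\mapsto-q$ inverts $\xi$. Hence the odd part of $I_{2K,0}$ is
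\[
\mathcal O=\tfrac12E(q^2)^{-K}\CT\big[w^K\big(T_K(\xi y)-T_K(\xi^{-1}y)\big)\big].
\]
Since $\xi\equiv\xi^{-1}\pmod8$, we have $\mathcal O\equiv0\pmod4$. This proves \eqref{mod4}.

Now let $K=2h$ with $h$ odd. Since $2T_m(x/2)\in\Z[x]$, there are integers $e_i$, depending on $m$, such that
\begin{equation}\label{taylor}
T_m(1+\epsilon)=1+m^2\epsilon+\frac{m^2(m^2-1)}6\epsilon^2+\sum_{i\ge3}2^{i-1}e_i\epsilon^i.
\end{equation}
For odd $m$, the coefficient of $\epsilon^2$ is divisible by $4$. We have $T_K(\xi^{\pm1}y)=T_h(1+\epsilon_\pm)$, where
\[
\epsilon_\pm=2(\xi^{\pm2}y^2-1)\equiv0\pmod8,\qquad
\epsilon_+-\epsilon_-=32\,q\,y^2\frac{\psi(q^2)^4}{\varphi(-q^2)^4}.
\]
So only the linear term of \eqref{taylor} contributes to $\mathcal O$ modulo $256$, and
\begin{equation}\label{oddpart}
\mathcal O\equiv16h^2q\,W(q^2)\pmod{256},\qquad W(q):=\frac{\psi(q)^4}{\varphi(-q)^4}I_{2,2h-2}(q).
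\end{equation}

Equation \eqref{taylor} also shows that $T_m(x)\equiv x\pmod{16}$ when $m$ is odd and $x\equiv1\pmod2$. Applying this in \eqref{cheb} with $m=|h-2|$, we get
\[
I_{2,2h-2}(q)\equiv\xi\,I_{1,h-1}(q^2)\pmod{16}.
\]
Therefore
\[
W(q)\equiv\frac{\psi(q)^4\varphi(q)}{\varphi(-q)^5}I_{1,h-1}(q^2)=\varphi(q)^8\frac{\psi(q^2)^2}{\varphi(-q^2)^{10}}I_{1,h-1}(q^2)\pmod{16}.
\]
Because $\varphi(q)^8\equiv1\pmod{16}$, the series $W(q)$ is congruent modulo $16$ to a series in $q^2$. Together with \eqref{oddpart}, this proves \eqref{mod256}.\qed

\end{document}
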